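# Lackenby's bounds on homology growth and subgroup growth, by counting cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lackenby's lower bound for the mod $p$ homology of a normal subgroup with elementary abelian quotient. It is a dimension count for crossed homomorphisms, and uses no presentation, covering space or pro-$p$ completion. We deduce his theorems on homology growth and subgroup growth without the theory of $p$-adic analytic groups. His nearly exponential bound on subgroup growth, proved for $p=2$ and infinitely many indices, is obtained for every prime and all large indices.

## 1. Introduction

Fix a prime $p$. Logarithms are to base $p$. Write $b_i(G)=\dim H_i(G;\mathbb F_p)$, which equals $\dim H^i(G;\mathbb F_p)$ when finite. Let $s_N^{\triangleleft\triangleleft}(G)$ be the number of subnormal subgroups of index at most $N$. It is a lower bound for the number of all subgroups of index at most $N$.

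### The theorems

The main result of Lackenby [La] is a homological inequality, his Theorem 1.6. Its main consequences are his Theorems 1.1 and 1.7. We prove all three in stronger forms. Given $n$, put $S_\ell=\sum_{r=0}^{\ell}\binom nr$, with $S_{-1}=0$.

**Theorem A.** *Let $G$ be a finitely generated group with $b_2(G)$ finite. Let $K\trianglelefteq G$ with $G/K\cong\mathbb F_p^n$, and let $0\le\ell\le n$. Then*
$$
b_1(K)\ \ge\ 1-S_{\ell+1}+b_1(G)S_\ell-b_2(G)S_{\ell-1}-E,\tag{1}
$$
*where $E=n$ if $p$ is odd and $\ell\ge1$, and $E=0$ otherwise. In particular,*
$$
b_1(K)\ \ge\ \sum_{r=2}^{\ell+1}\binom nr(r-1)+(b_1(G)-n)S_\ell-b_2(G)S_{\ell-1}.\tag{2}
$$

Theorem 1.6 of [La] consists of (2) for all $p$ and (1) for $p=2$.

**Theorem B.** *Let $G$ be finitely generated. Suppose that, as $H$ ranges over its finite index subgroups, $b_1(H)$ is unbounded and $b_2(H)-b_1(H)$ is bounded above. Let $\alpha>1/2$ and*
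$$
F_\alpha(N)=\frac{N}{\sqrt{\log N}\,(\log\log N)^{\alpha}}.
$$

1. *There are finite index normal subgroups $G_1>G_2>\cdots$ of $G$ with $b_1(G_i)/F_\alpha([G:G_i])\to\infty$.*
2. *As $N\to\infty$, we have $\log s_N^{\triangleleft\triangleleft}(G)/F_\alpha(N)\to\infty$.*

For $p=2$ and $\alpha=1$, part 1 is Theorem 1.7 of [La]. Part 2 then gives $s_N^{\triangleleft\triangleleft}(G)>2^{N/(\sqrt{\log N}\log\log N)}$ for all large $N$. Theorem 1.1 of [La] asserts this for infinitely many $N$. Section 5 also recovers his Theorems 1.2 and 1.8.

### Previous work

Shalen and Wagreich [SW, Lemma 1.3] treated the case $\ell=1$, $n=b_1(G)$ using Stallings's exact sequence. In that case they obtain (1) with $E=0$ for every $p$.

Lackenby's proof of the general inequality [La, §§2–3] first constructs a special presentation, using the Burnside basis theorem, Hopf's formula and the lower central $p$-series. It then builds cochains on a covering 2-complex, modifies them into cocycles, and detects their classes on test loops. To obtain normal subgroups in his Theorem 1.7, he also uses two theorems on $p$-adic analytic groups [La, §5].

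Yu [Yu, Theorem 3.1] proved a related inequality for all primes and all finite quotients. He normalises a finite presentation by Nielsen moves, and filters the chain complex of the cover by powers of the augmentation ideal. His bound has the deficiency of the presentation in place of $b_1-b_2$, so it does not give Lackenby's theorems in full.

All these inequalities are of Golod–Shafarevich type. The usual algebraic approach to such inequalities passes to the pro-$p$ completion, bounds the number of relations in a minimal presentation by $b_2$, and works in the completed group algebra. See Ershov's survey [Er], whose §8 treats subgroup growth.

For particular groups much more is now known. For example, closed hyperbolic 3-manifold groups are large [Ag]. Such results do not cover the general statements above.

### What is new

The main contribution is the proof.

- Proposition 1 replaces the presentation, the explicit cocycles and the test loops by two applications of rank–nullity. It uses $H^2(G;\mathbb F_p)$ directly as a space of obstructions, so $b_2$ never has to be converted into a number of relators. Theorem A then follows from Pascal's rule.
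- Lemma 2 replaces the theory of $p$-adic analytic groups by a comparison of two indices.
- One induction proves both parts of Theorem B and reaches all large $N$. I do not know an earlier source for that strengthening.

The ingredients are classical. Step 1 below is the dévissage familiar from partial Euler characteristics (compare [GJPZ, §2.2]). Step 2 is the degree one case of Shapiro's lemma, written out. The square-free monomials of §3 already occur in Lackenby's cochains, and iterating a middle-degree estimate is his strategy. The grading used in Lemma 3 goes back to Jennings and is also used in [Yu].

## 2. The cocycle count

Let $G$ be finitely generated with $b_2(G)$ finite, and let $Q=G/K$ be a finite $p$-group. Let $A$ be the space of functions $Q\to\mathbb F_p$, viewed as functions on $G$ that are constant on cosets of $K$. It is a $G$-module under $(gf)(x)=f(xg)$. For a submodule $M\subseteq A$, define the submodules
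$$
M^-=\operatorname{span}\{gf-f: g\in G,\ f\in M\},\qquad
M^+=\{f\in A: gf-f\in M\text{ for all }g\in G\}.
$$

**Proposition 1.** *For every submodule $M\subseteq A$,*
$$
b_1(K)\ \ge\ 1-\dim M^++b_1(G)\dim M-b_2(G)\dim M^-.
$$

*Proof.* For a finite-dimensional $\mathbb F_pG$-module $X$, let $Z(X)$ be the space of cocycles, that is, maps $c:G\to X$ with
$$c(gh)=c(g)+g\,c(h).$$
It is finite-dimensional because $G$ is finitely generated. If $G$ acts trivially on $X$, then $Z(X)=\operatorname{Hom}(G,X)$ has dimension $b_1(G)\dim X$.

*Step 1: there are many cocycles.* Let $L\subseteq X$ be a line on which $G$ acts trivially. There is an exact sequence
$$
0\to Z(L)\to Z(X)\to Z(X/L)\to H^2(G;L).
$$
Indeed, lift $c\in Z(X/L)$ to a function $\tilde c:G\to X$. Its coboundary is an $L$-valued 2-cocycle. The class of this 2-cocycle vanishes exactly when $\tilde c$ can be corrected to a cocycle by an $L$-valued function. Hence
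$$
\dim Z(X)\ \ge\ \dim Z(X/L)+b_1(G)-b_2(G).
$$

A finite $p$-group fixes a nonzero vector in every nonzero module over $\mathbb F_p$. So we can pass from $M$ to $M/M^-$ by factoring out a trivial line $\dim M^-$ times. Since $G$ acts trivially on $M/M^-$,
$$
\begin{aligned}
\dim Z(M)&\ge b_1(G)\dim(M/M^-)+(b_1(G)-b_2(G))\dim M^-\\
&=b_1(G)\dim M-b_2(G)\dim M^-.
\end{aligned}\tag{3}
$$

*Step 2: few of them vanish on $K$.* For $c\in Z(M)$, define $f_c:G\to\mathbb F_p$ by $f_c(g)=c(g)(1)$. Evaluating the cocycle identity at $1$ gives
$$
f_c(gh)=f_c(g)+c(h)(g).\tag{4}
$$
In particular $f_c$ determines $c$. If $g\in K$, then $c(h)(g)=c(h)(1)$, so
$$
f_c(gh)=f_c(g)+f_c(h)\qquad(g\in K,\ h\in G).\tag{5}
$$
Thus $c\mapsto f_c|_K$ is a linear map $Z(M)\to\operatorname{Hom}(K,\mathbb F_p)$.

Suppose $c$ is in its kernel. By (5), $f_c\in A$. By (4), $hf_c-f_c=c(h)\in M$ for all $h$. So the kernel embeds in $\{f\in M^+:f(1)=0\}$. This space has dimension $\dim M^+-1$, because $M^+$ contains the constants. Therefore
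$$b_1(K)\ge\dim Z(M)-\dim M^++1,$$
and (3) finishes the proof. ∎

## 3. Proof of Theorem A

Let $Q=\mathbb F_p^n$, with standard basis $e_1,\dots,e_n$. For $a\in\{0,\dots,p-1\}^n$, put $|a|=\sum a_i$ and
$$
u_a(x)=\prod_{i=1}^n\binom{x_i}{a_i}.
$$
For $j<p$, $\binom xj$ is a polynomial of degree $j$ over $\mathbb F_p$. So the $u_a$ form a basis of $A$. Write $\Delta_if(x)=f(x+e_i)-f(x)$. Pascal's rule gives
$$
\Delta_iu_a=\begin{cases}u_{a-e_i}&\text{if }a_i>0,\\0&\text{if }a_i=0.\end{cases}\tag{6}
$$
The $e_i$ generate $Q$. Hence a subspace $M$ stable under all the $\Delta_i$ is a submodule, with
$$M^-=\sum_i\Delta_iM,\qquad M^+=\{f:\Delta_if\in M\text{ for all }i\}.$$

Take $M$ to be the span of the $u_a$ with $a\in\{0,1\}^n$ and $|a|\le\ell$. By (6), it is a submodule with $\dim M=S_\ell$ and $\dim M^-\le S_{\ell-1}$.

Suppose $u_a$ occurs in some $f\in M^+$. Whenever $a_i>0$, the basis element $u_{a-e_i}$ occurs in $\Delta_if$ with the same coefficient. So $a-e_i$ is a 0–1 vector of weight at most $\ell$. It follows that either $a$ is a 0–1 vector of weight at most $\ell+1$, or $a=2e_i$ for some $i$. The second case requires $p>2$ and $\ell\ge1$. Hence $\dim M^+\le S_{\ell+1}+E$, and Proposition 1 gives (1).

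Finally, the identity $(r+1)\binom n{r+1}=(n-r)\binom nr$ gives
$$
\sum_{r=2}^{\ell+1}\binom nr(r-1)-nS_\ell=1-S_{\ell+1}-\sum_{r=0}^{\ell}r\binom nr.
$$
The last sum is at least $E$, so (1) implies (2). ∎

## 4. Proof of Theorem B

Write $\Phi H=[H,H]H^p$. If $H$ is finitely generated, this is a characteristic subgroup with $H/\Phi H\cong\mathbb F_p^{b_1(H)}$.

**Lemma 2.** *Let $G$ be finitely generated. Suppose that, over its finite index subgroups $H$, $b_1(H)$ is unbounded and $b_2(H)\le C(b_1(H)+1)$ for a constant $C$. Then $b_1$ is unbounded on the finite index normal subgroups of $G$.*

*Proof.* Let $H$ have finite index, and put $d=b_1(H)$. By (2) with $n=d$ and $\ell=1$,
$$b_1(\Phi H)\ge\binom d2-C(d+1)>d$$
for all large $d$. So we can fix $H$ with $b_1(\Phi^jH)\to\infty$.

Let $J\le H$ be a finite index normal subgroup of $G$. Every $\Phi^iJ$ is normal in $G$, and $\Phi^iJ\le\Phi^iH$. Comparing indices in $H$ gives
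$$
\log[H:J]+\sum_{j<i}b_1(\Phi^jJ)\ \ge\ \sum_{j<i}b_1(\Phi^jH).
$$
The right side grows faster than linearly in $i$, so $b_1(\Phi^jJ)$ is unbounded. ∎

Now let $G$ be as in Theorem B. Choose $C\ge1$ such that $b_2(H)\le b_1(H)+C$ for all finite index subgroups $H$. Put $d_0=(12p(C+1))^2$.

**Lemma 3.** *Let $H$ have finite index in $G$, with $b_1(H)\ge d_0$. If $H/K\cong\mathbb F_p^n$ with $n\ge1$, then*
$$
b_1(K)\ \ge\ \frac{p^n}{4p\sqrt n}\,b_1(H).
$$

*Proof.* For uniformly random $a\in\{0,\dots,p-1\}^n$, the variance of $|a|$ is $n(p^2-1)/12$. By Chebyshev's inequality, $|a|$ lies within $p\sqrt n/2$ of its mean with probability at least $2/3$. That interval contains at most $2p\sqrt n$ integers. So for some $\ell$, at least $p^n/(3p\sqrt n)$ vectors have $|a|=\ell$.

Let $M$ be the span of all $u_a$ with $|a|\le\ell$. By (6), it is a submodule with
$$\dim M-\dim M^-\ge \frac{p^n}{3p\sqrt n}.$$
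Put $d=b_1(H)$. Since $\dim M^\pm\le p^n$, Proposition 1 applied to $H$ gives
$$
b_1(K)\ \ge\ p^n\Big(\frac d{3p\sqrt n}-(C+1)\Big).
$$
As $d\ge d_0$ and $n\le d$, we have $C+1\le\sqrt d/(12p)\le d/(12p\sqrt n)$. The lemma follows. ∎

*Proof of Theorem B.* Fix $\beta$ with $1/2<\beta<\alpha$, and put $\varphi(m)=\sqrt m\,(\log m)^\beta$. Choose an integer $k_0\ge p$ such that all $k\ge k_0$ satisfy
$$
4p\,\varphi(k)\le(k/2)^\beta,\qquad
\frac{p^k}{\varphi(k)}\ge p^{(k+1)/2},\qquad
p^{k/2}>\max(k,d_0).\tag{7}
$$
By Lemma 2, choose a finite index normal subgroup $G_0$ with $d=b_1(G_0)\ge p^{k_0}$. For $m\ge k_0$, call $H$ *$m$-good* if it is subnormal of index $p^m$ in $G_0$ and
$$b_1(H)\ge p^m/\varphi(m).$$

*Start: if $k_0\le m\le d$ and $G_0/K\cong\mathbb F_p^m$, then $K$ is $m$-good.* This follows from Lemma 3, since $d\ge d_0\ge4p$ and $\varphi(m)\ge\sqrt m$.

*Step: if $H$ is $k$-good, $m\ge p^{k/2}$ and $H/K\cong\mathbb F_p^{m-k}$, then $K$ is $m$-good.* By (7), $m>k$ and $b_1(H)\ge d_0$. So Lemma 3 gives
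$$
b_1(K)\ \ge\ \frac{p^m}{4p\,\varphi(k)\sqrt m}\ \ge\ \frac{p^m}{(k/2)^\beta\sqrt m}\ \ge\ \frac{p^m}{\varphi(m)}.
$$

*Part 1.* Put $G_i=\Phi^iG_0$, which is normal in $G$. By the Start, $G_1$ is $d$-good. If $G_i$ is $k$-good, then $m=k+b_1(G_i)\ge p^{k/2}$ by (7), so $G_{i+1}$ is $m$-good by the Step. Thus the sequence is strictly decreasing and all its terms are good. Since $\varphi$ is increasing,
$$
b_1(G_i)\ge \frac{F_\beta([G:G_i])}{[G:G_0]}\qquad(i\ge1).
$$
As $F_\beta/F_\alpha\to\infty$, part 1 follows.

*Part 2.* We show by induction that an $m$-good subgroup exists for every $m\ge k_0$. The Start covers $m\le d$. For $m>d$, put $k=\lfloor2\log m\rfloor$. Then
$$k_0\le k<p^{k/2}\le m<p^{(k+1)/2}.$$
By induction there is a $k$-good subgroup $H$, and $b_1(H)>m$ by (7). So $H$ maps onto $\mathbb F_p^{m-k}$, and the kernel is $m$-good by the Step.

Given a large $N$, choose $m$ with $p^{m+1}\le N/[G:G_0]<p^{m+2}$, and let $H$ be $m$-good. It has
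$$\frac{p^{b_1(H)}-1}{p-1}\ge p^{b_1(H)-1}$$
normal subgroups of index $p$. Each is subnormal of index at most $N$ in $G$. Hence
$$
\log s_N^{\triangleleft\triangleleft}(G)\ \ge\ \frac{p^m}{\varphi(m)}-1\ \ge\ \frac{F_\beta(N)}{p^2[G:G_0]}-1.
$$
Since $\beta<\alpha$, part 2 follows. ∎

## 5. Groups with $b_2/b_1$ bounded

For completeness we recover Theorems 1.2 and 1.8 of [La]. The argument is that of [La, §7], with Lemma 2 supplying the initial normal subgroup.

**Theorem C.** *Under the hypotheses of Lemma 2, there are $\kappa>0$ and a chain of finite index subgroups $G\trianglerighteq G_0\triangleright G_1\triangleright\cdots$ such that*
$$
b_1(G_i)/[G:G_i]^\kappa\to\infty\qquad\text{and}\qquad s_N^{\triangleleft\triangleleft}(G)/p^{N^\kappa}\to\infty.
$$

*Proof.* We may take $C$ to be a positive integer. Put $n=C+2$. Let $H$ have finite index in $G$, and let $H/K\cong\mathbb F_p^n$. Then (1) with $\ell=1$ gives $b_1(K)\ge3b_1(H)-C'$, where $C'$ depends only on $C$.

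By Lemma 2, choose a finite index normal subgroup $G_0$ with $b_1(G_0)\ge\max(n,C')$. Iterating gives a chain with $[G_0:G_i]=p^{ni}$ and $b_1(G_i)\ge2^i$. The first limit follows for any $0<\kappa<(\log2)/n$.

For the second, take the largest $i$ with $p[G:G_i]\le N$. The ratio $N/[G:G_i]$ is bounded, so $b_1(G_i)/N^\kappa\to\infty$. Counting normal subgroups of index $p$ in $G_i$ gives $s_N^{\triangleleft\triangleleft}(G)\ge p^{b_1(G_i)-1}$, as required. ∎
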